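\documentclass[preprint,11pt,nofootinbib,eqsecnum]{revtex4}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\x}{{\bf x}}
\newcommand{\p}{{\bf p}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Graviton Propagation in Stationary Compactifications: Lorentz Symmetry from the Null Energy Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Stationary backgrounds of Einstein gravity with compact extra dimensions are studied, allowing branes as boundaries. The metric may rotate, be anisotropic, and vary periodically along the three large directions. We prove that, in any dimension, the null energy condition forces it to be a warped product of Minkowski space and a compact manifold. The earlier no-go theorem assumed a static, homogeneous and isotropic metric, and left six dimensions open. The six-dimensional counterexample proposed in arXiv:1402.1838 is shown to contain a brane of negative null energy, which we compute. When the metric depends on one internal coordinate, we find the sharp lower bound on the violation needed for a given speed difference. We also construct smooth six-dimensional backgrounds in which the graviton outruns light by any prescribed factor while the violation is arbitrarily small.
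\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In brane-world models, photons stay on a brane while gravitons explore the extra dimensions, so the two need not share a speed limit. This happens when time and space carry different warp factors \cite{CF,CEG,CV}. It also happens on a probe brane which moves around a compact dimension, or is tilted with respect to it \cite{GKLM,Poly}. It is natural to ask whether such effects can be supported by ordinary matter, meaning matter that obeys the null energy condition (NEC).

Cline and Firouzjahi found an obstruction in five dimensions \cite{ClF}. Gubser extended it to static metrics which are homogeneous and isotropic along the large directions \cite{G1,G2}: on a compact internal space, the NEC makes the local speed of light constant. His integral argument was unavailable for $D=6$. Afshar and Parvizi then found an asymmetric solution of six-dimensional Salam--Sezgin supergravity \cite{AP}. Parvizi and Rezaee \cite{PR} obtained a superluminal graviton on it numerically, and presented it as a counterexample in which the NEC holds. Beyond $D=6$, the no-go theorem also says nothing about internal rotation, Kaluza--Klein vectors, anisotropy or spatial modulation.

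Related rigidity results exist in geometry. Galloway showed that in a null complete space-time obeying the NEC, a null line lies in a totally geodesic null hypersurface \cite{Gal}. For static metrics there are splitting theorems \cite{Wylie,BF} modeled on that of Cheeger and Gromoll \cite{CG}. Recently, a null foliation was used to split spatially closed three-dimensional space-times under the dominant energy condition \cite{GLO}. As far as we know, Lorentz symmetry of a non-static compactification has not been derived from the NEC.

In this article we derive it. We show that a stationary, spatially periodic compactification obeying the NEC has, in suitable global coordinates, the metric
\begin{equation}\label{warped}
ds^2=e^{2A(y)}\eta_{\mu\nu}dX^\mu dX^\nu+\gamma_{mn}(y)dy^mdy^n .
\end{equation}
Section \ref{setup} gives the precise assumptions and section \ref{nec} the proof. We borrow the use of light cones as barriers from \cite{CG,Gal}, and the construction of plane fronts from homogenization and weak KAM theory \cite{LPV,Fathi}. The new step is that the fastest front in each direction is harmonic, and hence linear in its momentum. This ties all directions to a single light cone and produces the Poincar\'e group.

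In section \ref{small} we turn to the graviton and to the amount of NEC violation that a speed difference requires. In section \ref{six} we correct the analysis of \cite{PR} and show in what sense six dimensions do differ from five.

\section{The Set-Up}\label{setup}

Let the space-time be $M=\R\times\R^3\times K$, of dimension $D$, with coordinates $x^\mu=(t,\x)$ on the first two factors. We assume the following.
\begin{itemize}
\item[(a)] $K$ is compact and connected, possibly with a smooth boundary, and the metric is smooth up to the boundary.
\item[(b)] The metric is independent of $t$ and periodic in $\x$ under a lattice $\Lambda$. The vector $\partial_t$ is everywhere timelike.
\item[(c)] The slices of constant $t$ are spacelike.
\item[(d)] The Einstein equations hold, and the NEC is satisfied in the bulk and on the boundary.
\end{itemize}
All components $g_{MN}$ are allowed, and metrics independent of $\x$ are a special case. Thick branes of any codimension count as bulk matter.

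Each boundary component is a $\mathbb{Z}_2$ orbifold brane. Let $\nu$ be its outward unit normal, $\hat g$ its induced metric and $\mathcal K(Y,Z)=g(\nabla_Y\nu,Z)$. The Israel condition for the brane stress tensor is $\kappa^2S=2(\mathcal K-\hat g\,{\rm tr}\,\mathcal K)$. To check the sign, note that $e^{-2k|y|}\eta_{\mu\nu}dx^\mu dx^\nu+dy^2$ has $\mathcal K=k\hat g$ at $y=0$, giving the usual positive tension $6k/\kappa^2$. Thus (d) says
\begin{equation}\label{NEC}
R_{MN}\xi^M\xi^N\ge0,\qquad \mathcal K(\xi,\xi)\ge0,
\end{equation}
for all null $\xi$, tangent to the boundary in the second inequality. Nothing else about the matter enters the proof.

We call a field \emph{periodic} if it is invariant under time translations and under $\Lambda$. Periodic functions live on the compact space $Q=(\R^3/\Lambda)\times K$. Since $\partial_t$ is timelike, $\Box$ acts on them as an elliptic operator, with conormal derivative $\nu$. The vector fields $\nabla x^\mu$ are periodic, so the divergence theorem on $Q$ gives $\int\Box x^\mu=\oint\nu(x^\mu)$. This is the solvability condition for the Neumann problem
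\begin{equation}\label{harm}
X^\mu=x^\mu+\chi^\mu,\qquad \Box X^\mu=0,\qquad \nu(X^\mu)=0,
\end{equation}
with $\chi^\mu$ smooth and periodic. These harmonic functions will become the coordinates in \eqref{warped}.

Finally, fix a periodic Riemannian metric on $\Sigma=\R^3\times K$, and describe a future causal curve by a Lipschitz path $\gamma(t)$ in $\Sigma$. By (c) its speed is at most a constant $C$. By (b) every path of speed at most $1/C$ is causal. The value of $C$ may change from line to line. We use three standard facts. Locally uniform limits of causal curves are causal. In the interior, a causal curve which is not a null geodesic can be deformed slightly into a timelike curve with the same ends. So can a null geodesic which extends beyond a pair of conjugate points (\cite{HE}, Propositions 4.5.10 and 4.5.12).

\section{The Null Energy Condition}\label{nec}

\emph{The fastest front.} Fix $\p\neq0$ and put $\varphi=\p\cdot\x$. For $0<\varepsilon\le1$ and $q\in\Sigma$ define
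\begin{equation}
W_\varepsilon(q)=\min_{\gamma(0)=q}\int_{-\infty}^0\varepsilon e^{\varepsilon t}\varphi(\gamma(t))\,dt ,
\end{equation}
where $\gamma$ runs over causal paths. The minimum exists by the Arzel\`a--Ascoli theorem. The difference $W_\varepsilon-\varphi$ is periodic and bounded by $C/\varepsilon$. Splitting the integral at $t=-\tau$ gives
\begin{equation}\label{dpp}
W_\varepsilon(\gamma(0))-W_\varepsilon(\gamma(-\tau))\le\int_{-\tau}^0\varepsilon e^{\varepsilon t}\big[\varphi(\gamma(t))-W_\varepsilon(\gamma(-\tau))\big]dt
\end{equation}
for every causal path, with equality for a minimizing one. For $\tau\le1$ the right side is at most $C\tau$. Nearby points can be joined in either order within a time $C$ times their distance, so the $W_\varepsilon$ are uniformly Lipschitz. In particular, the oscillation of $W_\varepsilon-\varphi$ is uniformly bounded.

Along a sequence $\varepsilon\to0$, therefore, $\varepsilon(\varphi-W_\varepsilon)$ tends uniformly to a constant $E$. After subtracting constants, $W_\varepsilon$ tends to a Lipschitz function $W$ with $W-\varphi$ periodic. The right side of \eqref{dpp} tends to $E\tau$. We must have $E>0$, for otherwise $W$ would be constant, contrary to $\p\ne0$. Taking also limits of minimizing paths, we find that
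\begin{equation}
u=W-Et
\end{equation}
has two properties. It never increases along a future causal curve. And each point is the future end of a causal curve, extending to $t=-\infty$, on which $u$ is constant. We call such a curve a \emph{ray}.

A timelike curve remains causal if it is traversed slightly faster, so $u$ strictly decreases along it. Hence no two points of a ray are joined by a timelike curve. In the interior, a ray is thus a null geodesic without conjugate points.

\emph{Rays avoid the branes.} Suppose that a ray ending in the interior meets the boundary. Let $z$ be its latest boundary point, at time $t_z$. After $z$ it is a null geodesic of conserved energy, so it has a limiting tangent $k$ at $z$, which we normalize by $dt(k)=1$. Let $\rho\ge0$ be the normal distance from the boundary, and use a chart in which $M$ is the half-space $\rho\ge0$.

Assume first that $k(\rho)>0$. Let $V$ be a limit point of the chords from the ray at time $t_z-s$ to $z$, divided by $s$, as $s\to0^+$. It is future causal, with $dt(V)=1$ and $V(\rho)\le0$. So it is not parallel to $k$, and $k+V$ is timelike. Along a sequence $s\to0$, the chord between the times $t_z\pm s$ is $s(k+V)+o(s)$. It lies in $M$ and is timelike for small $s$, a contradiction.

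Assume next that $k(\rho)=0$. On tangent vectors of the boundary $\nabla\nabla\rho=-\mathcal K$. Near $z$, the tangent of the geodesic is within $C(\rho+|\dot\rho|)$ of a null vector tangent to the boundary. In an affine parameter $s$ starting at $z$, \eqref{NEC} then gives
\begin{equation}
\ddot\rho\le C(\rho+|\dot\rho|),\qquad \rho(0)=\dot\rho(0)=0 .
\end{equation}
An integrating factor yields $\dot\rho(s)\le C\int_0^s\rho$, so $\max_{[0,s]}\rho\le Cs^2\max_{[0,s]}\rho$. Thus $\rho=0$ for small $s$, contrary to the choice of $z$. Rays from interior points therefore stay in the interior. A similar convexity property is known for Finsler domains \cite{BCGS}.

\emph{The front is harmonic.} Take a ray ending at an interior point $(0,q)$, and consider the future light cone of its point at time $-\tau$. There are no conjugate points, so the generators close to the ray form a smooth null hypersurface $t=T_\tau$ near $(0,q)$. Since $u$ does not increase along them,
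\begin{equation}
u\le u_\tau:=W(q)+E(T_\tau-t)
\end{equation}
near $q$, with equality at $q$. The level sets of $u_\tau$ are time translates of the cone. Hence $\nabla u_\tau$ is an affinely parametrized null geodesic field, with expansion $\theta=\Box u_\tau$. The Raychaudhuri equation and \eqref{NEC} give $\dot\theta\le-\theta^2/(D-2)$, so $\theta\le(D-2)/s$ at affine distance $s$ from the vertex. The energy along the ray is $E$, so $s\ge\tau/C$ and
\begin{equation}\label{barrier}
\Box u_\tau(q)\le C/\tau .
\end{equation}

Put $p_\mu=(-E,\p)$ and $f=u-p_\mu X^\mu$, a continuous function on $Q$. By \eqref{harm} and \eqref{barrier}, at each interior point $f$ is touched from above by smooth functions whose $\Box$ at that point is below any given positive number. Calabi's maximum principle \cite{Calabi} states that such a function is constant if it attains its minimum in the interior.

Suppose then that $f$ attains its minimum only on the boundary, at $q_0$ say. Take a coordinate ball $r\le r_0$ touching the boundary only at $q_0$. Let $\psi=e^{-\beta r^2}-e^{-\beta r_0^2}$, with $\beta$ so large that $\Box\psi>0$ for $r_0/2\le r\le r_0$. For small $\delta>0$, the function $f-f(q_0)-\delta\psi$ is non-negative on both edges of this shell. By \eqref{barrier} it has no local minimum inside the shell, and it is positive outside the ball. So, near $z_0=(0,q_0)$, the smooth function $\tilde u=p_\mu X^\mu+f(q_0)+\delta\psi$ touches $u$ from below. At $z_0$,
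\begin{equation}
\nabla\tilde u=\zeta-\delta'\nu,\qquad \delta'>0,\qquad g(\zeta,\nu)=0,\qquad g(\zeta,\partial_t)=-E,
\end{equation}
where $\zeta=p_\mu\nabla X^\mu$. Because $u$ decreases along timelike curves entering $M$ from $z_0$, we get by continuity
\begin{equation}\label{inward}
g(\zeta,V)\le\delta' g(\nu,V)\quad\text{for all future causal $V$ with $g(\nu,V)\le0$.}
\end{equation}
Taking $V$ tangent to the boundary shows that $\zeta$ is future causal. If $\zeta$ were null, $V=\zeta-s\nu+s^2E^{-1}\partial_t$ would be future timelike for small $s>0$, and \eqref{inward} would give the false inequality $-s^2\le-\delta's$. So $\zeta$ is future timelike.

On the other hand, the ray ending at $z_0$ has a limiting chord direction $V\ne0$, which is future causal with $g(\nu,V)\ge0$. On that ray $\tilde u\le u=\tilde u(z_0)$, so $V(\tilde u)\ge0$ and $g(\zeta,V)\ge0$. This is impossible for a future timelike $\zeta$.

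We conclude that $f$ is constant. Dropping the constant,
\begin{equation}\label{linear}
u=p_\mu X^\mu .
\end{equation}
In particular $u$ is smooth. Its gradient $k=\nabla u$ is nonzero and future causal, since $u$ never increases along causal curves. It is null, since $u$ is constant along rays. Thus $k$ is an irrotational null geodesic field with expansion $\Box u=0$. The Raychaudhuri equation reduces to $\sigma_{MN}\sigma^{MN}+R_{MN}k^Mk^N=0$. Both terms are non-negative, so the shear $\sigma_{MN}$ vanishes as well:
\begin{equation}\label{tg}
\nabla\nabla u(Y,Z)=0\qquad\text{for all } Y,Z\perp\nabla u .
\end{equation}

\emph{A common light cone.} We now let $\p$ vary. Let $u_\pm$ be the fronts for $\pm\p$, with energies $E_\pm$, and put $k_\pm=\nabla u_\pm/E_\pm$. By \eqref{linear},
\begin{equation}
E_+k_++E_-k_-=-(E_++E_-)\nabla X^0 .
\end{equation}
So $\nabla X^0$ is timelike except where $k_+=k_-$. The fields $k_\pm$ are geodesic. They are also complete, being periodic and tangent to the boundary. If they agreed at one point, they would agree along a complete null geodesic, on which $X^0$ would be constant. But $t$ is unbounded on that geodesic, while $X^0-t$ is bounded. Hence $\nabla X^0$ is timelike everywhere.

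The four gradients are also independent. If $q_\mu\nabla X^\mu=0$ at some point, contraction with $\partial_t$ gives $q_0=0$. If ${\bf q}\neq0$, the front with $\p={\bf q}$ would have the timelike gradient $-E\nabla X^0$ there, which is impossible.

It follows that $G^{\mu\nu}=g(\nabla X^\mu,\nabla X^\nu)$ is a Lorentzian form at each point. For given $\p\neq0$, exactly one value of $p_0$ makes $p_\mu\nabla X^\mu$ future null. By \eqref{linear} this value is $-E(\p)$, the same at all points. Lorentzian forms with the same null cone are positively proportional. After a constant linear change of the $X^\mu$, we therefore have
\begin{equation}\label{cone}
g(\nabla X^\mu,\nabla X^\nu)=e^{-2A}\eta^{\mu\nu}
\end{equation}
with a smooth periodic function $A$.

\emph{The Poincar\'e group.} Define $P_\mu=e^{2A}\eta_{\mu\nu}\nabla X^\nu$, so that
\begin{equation}
P_\mu(X^\nu)=\delta_\mu^\nu,\qquad g(P_\mu,P_\nu)=e^{2A}\eta_{\mu\nu}.
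\end{equation}
Call a vector \emph{internal} if it annihilates all $X^\mu$, or equivalently is orthogonal to all $P_\mu$. The brackets $[P_\mu,P_\nu]$ are internal, and so is $[P_\mu,V]$ for any internal field $V$.

For a constant vector $\ell$ write $P_\ell=\ell^\mu P_\mu$. If $\ell$ is null, then $P_\ell=\pm e^{2A}\nabla u$ for one of the fronts, and \eqref{tg} becomes
\begin{equation}\label{Lie}
(\mathcal L_{P_\ell}g)(Y,Z)=P_\ell\,g(Y,Z)-g([P_\ell,Y],Z)-g(Y,[P_\ell,Z])=0
\end{equation}
for $Y,Z\perp P_\ell$. Let $n$ be a constant unit spacelike vector with $n\cdot\ell=0$. We make three choices in \eqref{Lie}.

First, $Y=Z=P_n$ gives $P_\ell(A)=0$. Null vectors span $\R^4$, so $P_\mu(A)=0$.

Second, $Y=P_n$ with $Z$ internal gives $[P_\ell,P_n]=0$. Taking $P_\ell=P_0\pm P_i$ and $P_n=P_j$ with $j\ne i$, we find that all $[P_\mu,P_\nu]$ vanish.

Third, $\mathcal L_{P_\ell}g$ vanishes when $Y$ and $Z$ are both internal. Its other components vanish by the first two results. So the $P_\mu$ are commuting Killing fields.

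These fields are complete, again because they are periodic and tangent to the boundary. Their flows translate $X^\mu$, and so identify $M$ with $\R^4\times K'$, where $K'=\{X^\mu=0\}$. The manifold $K'$ is spacelike by \eqref{cone}, compact because the $\chi^\mu$ are bounded, and connected because $M$ is. In these coordinates $P_\mu=\partial/\partial X^\mu$ is Killing and orthogonal to $K'$. We have proved the following.

\medskip
\noindent\emph{In any dimension $D\ge4$, a background satisfying (a)--(d) is globally isometric to the warped product \eqref{warped} of four-dimensional Minkowski space and a compact connected manifold $K'$.}
\medskip

Every causal curve of \eqref{warped} projects to a causal curve of $\eta_{\mu\nu}$. So no signal which is causal in the bulk overtakes light on a 3-brane at fixed $y$. Moreover, any surface singled out by the metric, such as the core of a thick gravitating brane, is a union of Poincar\'e orbits. If it is connected and four-dimensional, it sits at fixed $y$. The superluminal effect on the moving and tilted probe branes of \cite{GKLM,Poly} therefore has no counterpart for such gravitating branes within (a)--(d).

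Compactness cannot be dropped, as the time warps of \cite{G1} show. Neither can (c). Consider $-(dt+{\bf A}\cdot d\x)^2+d\x^2$ times a flat torus, with ${\bf A}=B(\cos x^3,\sin x^3,0)$. In the natural orthonormal frame, $R_{00}=B^2/2$, the vector $R_{0i}$ has length $B/2$, and $R_{ij}$ is positive semidefinite. For $B>2$ all null energies are strictly positive, whereas in \eqref{warped} they vanish along Minkowski space.

\section{Small space-time fluctuations}\label{small}

We now consider the backgrounds
\begin{equation}\label{static}
ds^2=-e^{2w(y)}dt^2+e^{2a(y)}d\x^2+\gamma_{mn}(y)dy^mdy^n,\qquad c:=e^{w-a},
\end{equation}
without imposing the NEC. They include \eqref{warped} as the case $c=1$. If the metric is independent of a coordinate $x^j$ which appears only as $\pm e^{2F}(dx^j)^2$, then
\begin{equation}\label{Rjj}
R^j{}_j=-\Box F,\qquad \mathcal K^j{}_j=\nu(F)\qquad\text{(no sum)}.
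\end{equation}

For a tensor wave along $x^3$, multiply $g_{11}$ by $e^{h}$ and $g_{22}$ by $e^{-h}$, with $h=h(t,x^3,y)$. We assume that the stresses along $x^1$ and $x^2$ stay equal. This holds for scalars depending on $y$, for fluxes with no legs along $\x$, and for the branes of \cite{AP,PR}. Then \eqref{Rjj} gives the known equations $\Box h=0$ and $\nu(h)=0$ \cite{CEG}.

Write $h=e^{i(px^3-Et)}\Phi(y)$, and let $\langle\cdot\rangle$ be the average over $K$ with weight $\sqrt{-g}\,e^{-2w}$. The lowest mode has
\begin{equation}\label{Ray}
\frac{E^2}{p^2}=\min_\Phi\frac{\langle p^{-2}e^{2w}|\nabla\Phi|^2+c^2\Phi^2\rangle}{\langle\Phi^2\rangle}.
\end{equation}
At $p=0$ a constant $\Phi$ is a simple zero mode, and the rest of the spectrum is discrete and positive. So there is always a massless graviton and a mass gap, with no tuning. The right side of \eqref{Ray} is non-increasing in $p$, and
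\begin{equation}\label{speeds}
v_0^2:=\lim_{p\to0}\frac{E^2}{p^2}=\langle c^2\rangle,\qquad \lim_{p\to\infty}\frac{E^2}{p^2}=\min c^2 .
\end{equation}
The first limit is first-order perturbation theory. The second follows by concentrating $\Phi$ near the minimum of $c$. This agrees with the behavior found in five dimensions in \cite{CEG,CV}. Under (a)--(d) the background can be written with $c=1$, and the whole tensor tower obeys $E^2=p^2+m^2$ exactly.

Let us see what a varying $c$ costs. For $\xi=e^{-w}\partial_t+e^{-a}\partial_1$, denote the bulk and brane null energies by $\mathcal T=T(\xi,\xi)$ and $\mathcal S=S(\xi,\xi)$. From \eqref{Rjj},
\begin{equation}\label{lnc}
\kappa^2\mathcal T=\Box\ln c,\qquad \kappa^2\mathcal S=-2\nu(\ln c).
\end{equation}
Integration gives a sum rule of the type considered in \cite{GKL,G2},
\begin{equation}\label{sum}
\int_K\sqrt{-g}\,\mathcal T+\frac12\oint_{\partial K}\sqrt{-\hat g}\,\mathcal S=0 .
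\end{equation}
It holds for every $D$. The exception in \cite{G2} comes only from a choice of conformal factor which is singular at $D=6$. Let $-\mathcal V$ be the total of all negative contributions to \eqref{sum}. The positive ones then add up to $\mathcal V$.

Suppose that the metric functions depend only on one proper distance $r$, ranging over an interval whose ends are branes or smooth tips. Let $\Omega(r)$ be $e^{w+3a}$ times the volume of the level set of $r$ in $K$. By \eqref{lnc}, $\kappa^{-2}\Omega\,\partial_r\ln c$ equals the part of \eqref{sum} lying to the left of $r$. It is therefore between $-\mathcal V$ and $\mathcal V$, and for $r_1<r_2$
\begin{equation}\label{cost}
\left|\ln\frac{c(r_2)}{c(r_1)}\right|\le\kappa^2\,\mathcal V\int_{r_1}^{r_2}\frac{dr}{\Omega(r)} .
\end{equation}
The bound is sharp. Equality holds whenever $\mathcal T=0$ in the bulk, as in a slab of the planar AdS--Schwarzschild geometry between two branes. Since $\min c\le E/p\le\max c$ by \eqref{Ray}, it also bounds the ratio of graviton and photon speeds.

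For $D=5$ we have $\Omega=e^{w+3a}$. With bounded length and warp factors, a small violation then allows only a small speed difference.

\section{Analytical results in six dimensions}\label{six}

We first apply these formulas to the Salam--Sezgin background of \cite{AP,PR}. Its internal metric is $e^{2v}dz^2+e^{2b}d\theta^2$, with branes at $z=0$ and $z=L$, in the gauge $v=w+3a+b$. We set the length $l_z$ of \cite{PR} to one. The speed profile found there is
\begin{equation}
c^2=\frac{(1-\bar q^2)\,e^{(\alpha-1)\lambda z}}{1-\bar q^2e^{-2\lambda z}},\qquad \alpha=\frac{1+\bar q^2}{1-\bar q^2},
\end{equation}
where $\lambda>0$, and $0<\bar q^2<1$ measures the 3-form flux.

At $z=L$, $\mathcal S$ is the energy density $\tilde T_{L0}$ of smeared zero-branes, and $\nu=e^{-v}\partial_z$. Equation \eqref{lnc} gives
\begin{equation}\label{TL0}
\kappa^2\tilde T_{L0}=-\frac{2\lambda\bar q^2\,(1-e^{-2\lambda L})\,e^{-v(L)}}{(1-\bar q^2)(1-\bar q^2e^{-2\lambda L})}<0 .
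\end{equation}
So the NEC fails on this brane for all allowed parameters. The opposite conclusion in \cite{PR} comes from a sign. The bulk identity $e^{2v}(R^1{}_1-R^0{}_0)=w''-a''$ used there implies that $\kappa^2e^v\tilde T_{L0}$ is the jump of $w'-a'$. The fourth junction condition of that paper equates it to the jump of $a'-w'$.

The superluminal graviton does survive. The mode equation is
\begin{equation}
\Phi''+e^{2v-2w}(E^2-c^2p^2)\Phi=0,\qquad \Phi'(0)=\Phi'(L)=0 .
\end{equation}
It differs from the equation solved in \cite{PR}, which does not admit the solution $\delta g_{ij}\propto e^{2a}$ generated by a constant linear change of $\x$. With the equation above, the massless mode exists without the fine-tuning of $\lambda$ made there. Since $c$ increases strictly from $c(0)=1$, \eqref{Ray} and \eqref{speeds} give, for all $p>0$,
\begin{equation}
1<\frac{E^2}{p^2}\le v_0^2=\frac{\int_0^Le^{2v-2a}\,dz}{\int_0^Le^{2v-2w}\,dz}<c(L)^2 .
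\end{equation}

There is nevertheless a real difference between five and six dimensions. Near a narrow core of codimension two, the integral in \eqref{cost} can be arbitrarily large. To exploit this, fix $0<c_0<1$ and a small $\delta>0$, and consider
\begin{equation}
ds^2=-c(z)^2dt^2+d\x^2+e^{2b(z)}(dz^2+d\theta^2),\qquad z\in\R,\quad\theta\simeq\theta+2\pi .
\end{equation}
Choose a smooth $c'$ as follows. It vanishes for very negative $z$, rises monotonically to $\delta$ over a unit interval, and stays at $\delta$ until $z=-1$. It then falls monotonically, with $c''\ge-2\delta$, and vanishes for $z\ge0$. The length of the plateau is chosen so that $c$ goes from $c_0$ to $1$. Set $b(0)=0$ and
\begin{equation}\label{bprime}
b'=c_0/c\qquad(z\le0).
\end{equation}
For $z\ge0$, let $b'$ be a fixed smooth non-increasing function, equal to $c_0$ near $z=0$ and to $-1$ for $z\ge1$. Near each end $c$ is constant and $|b'|=1$, so the internal space closes into a smooth sphere.

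The Ricci tensor is diagonal. For a null vector with unit time component in the static frame, $R_{MN}\xi^M\xi^N$ is thus a convex combination of its values for motion along $\x$, $z$ and $\theta$. These are
\begin{equation}
N_x=e^{-2b}\frac{c''}{c},\qquad N_z=e^{-2b}\Big(\frac{b'c'}{c}-b''\Big),\qquad N_\theta=e^{-2b}\Big(\frac{c''}{c}-\frac{b'c'}{c}-b''\Big).
\end{equation}
For $z\ge0$ all three are non-negative. For $z\le0$, \eqref{bprime} gives $b''=-b'c'/c$, so $N_z\ge0$ and $N_\theta=N_x$. The NEC can therefore fail only for $-1<z<0$, where $b\ge-1$ and $c\ge1/2$. Everywhere, and in every null direction,
\begin{equation}
R_{MN}\xi^M\xi^N\ge-4e^2\delta ,\qquad\text{while}\qquad \kappa^2\mathcal V=2\pi\int_{-1}^0|c''|\,dz=2\pi\delta .
\end{equation}

The size of the compactification stays fixed as $\delta\to0$. With $\varrho=e^b$, the region $z\le0$ is the disc $\varrho\le1$ with metric $d\varrho^2/b'^2+\varrho^2d\theta^2$, where $c_0\le b'\le1$. The rest of the sphere does not depend on $\delta$. So the area, the diameter and the four-dimensional Planck mass remain between positive constants, and by the min-max principle so does the mass gap.

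For $z\le0$ we also have $1-c\le\delta|z|$ and $b\le c_0z$. Hence
\begin{equation}
v_0^2=\frac{\int c\,e^{2b}dz}{\int c^{-1}e^{2b}dz}=1-O(\delta).
\end{equation}
Photons on a probe 3-brane at the pole $z=-\infty$ move at speed $c_0$. Long gravitational waves are faster by a factor tending to $1/c_0$, which is arbitrary, while the violation tends to zero both pointwise and in total. Across the region where $c$ varies, the right side of \eqref{cost} is $\delta\int dz/c=\ln(1/c_0)+O(\delta)$, so the bound is asymptotically saturated. A product with a flat torus gives the same result for any $D>6$.

In these examples the stress tensor is defined by the Einstein equations. We have not derived it from a matter Lagrangian, and the graviton speed rests on the assumption about stresses made in section \ref{small}. The core also becomes exponentially narrow in $1/\delta$, and strongly curved, so a fixed cutoff limits how small $\delta$ can be.

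\section{Conclusion}

We have shown that a stationary, spatially periodic compactification which obeys the NEC has a Poincar\'e invariant metric. This holds in every dimension and with boundary branes, and it requires neither staticity nor isotropy nor continuous spatial translations. Such a background offers the graviton no shortcut through the bulk. The Salam--Sezgin model is consistent with this, since its superluminal graviton is supported by the negative brane energy \eqref{TL0}.

For backgrounds depending on one internal coordinate, the least violation needed for a given speed difference is set by \eqref{cost}. At bounded size and warping it stays away from zero in five dimensions. In six or more it can be made arbitrarily small, although never zero.

The theorem concerns the metric and the total stress tensor, and it does not stop individual matter fields from breaking Lorentz symmetry. It does not cover time-dependent backgrounds, ergoregions, unresolved interior singularities or higher-curvature gravity.

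\begin{thebibliography}{99}

\bibitem{CF} D.~J.~H.~Chung and K.~Freese, ``Can geodesics in extra dimensions solve the cosmological horizon problem?,'' Phys.\ Rev.\ D {\bf 62}, 063513 (2000) [hep-ph/9910235].

\bibitem{CEG} C.~Cs\'aki, J.~Erlich and C.~Grojean, ``Gravitational Lorentz violations and adjustment of the cosmological constant in asymmetrically warped spacetimes,'' Nucl.\ Phys.\ B {\bf 604}, 312 (2001) [hep-th/0012143].

\bibitem{CV} J.~M.~Cline and L.~Valc\'arcel, ``Asymmetrically warped compactifications and gravitational Lorentz violation,'' JHEP {\bf 0403}, 032 (2004) [hep-ph/0312245].

\bibitem{GKLM} B.~Greene, D.~Kabat, J.~Levin and A.~S.~Menon, ``Superluminal propagation on a moving braneworld,'' arXiv:2206.13590.

\bibitem{Poly} A.~P.~Polychronakos, ``Superluminal anisotropic propagation and wavefront splitting on tilted and boosted braneworlds,'' arXiv:2210.11497.

\bibitem{ClF} J.~M.~Cline and H.~Firouzjahi, ``No-go theorem for horizon-shielded self-tuning singularities,'' Phys.\ Rev.\ D {\bf 65}, 043501 (2002) [hep-th/0107198].

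\bibitem{G1} S.~S.~Gubser, ``Time warps,'' JHEP {\bf 1001}, 020 (2010) [arXiv:0812.5107].

\bibitem{G2} S.~S.~Gubser, ``Superluminal neutrinos and extra dimensions: constraints from the null energy condition,'' Phys.\ Lett.\ B {\bf 705}, 279 (2011) [arXiv:1109.5687].

\bibitem{AP} H.~R.~Afshar and S.~Parvizi, ``3-form flux compactification of Salam-Sezgin supergravity,'' JHEP {\bf 0910}, 086 (2009) [arXiv:0906.0707].

\bibitem{PR} S.~Parvizi and H.~Rezaee, ``Graviton propagation in an asymmetric warped background: Lorentz violation and the null energy condition,'' arXiv:1402.1838.

\bibitem{Gal} G.~J.~Galloway, ``Maximum principles for null hypersurfaces and null splitting theorems,'' Ann.\ Henri Poincar\'e {\bf 1}, 543 (2000) [math/9909158].

\bibitem{Wylie} W.~Wylie, ``A warped product version of the Cheeger-Gromoll splitting theorem,'' Trans.\ Amer.\ Math.\ Soc.\ {\bf 369}, 6661 (2017).

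\bibitem{BF} S.~Borghini and M.~Fogagnolo, ``Comparison geometry for substatic manifolds and a weighted isoperimetric inequality,'' arXiv:2307.14618.

\bibitem{CG} J.~Cheeger and D.~Gromoll, ``The splitting theorem for manifolds of nonnegative Ricci curvature,'' J.\ Diff.\ Geom.\ {\bf 6}, 119 (1971).

\bibitem{GLO} G.~J.~Galloway, E.~Ling and A.~Ohanyan, ``Cosmological rigidity in 3 spacetime dimensions,'' arXiv:2611.34800.

\bibitem{LPV} P.-L.~Lions, G.~Papanicolaou and S.~R.~S.~Varadhan, ``Homogenization of Hamilton-Jacobi equations,'' unpublished (1987).

\bibitem{Fathi} A.~Fathi, ``Th\'eor\`eme KAM faible et th\'eorie de Mather sur les syst\`emes lagrangiens,'' C.\ R.\ Acad.\ Sci.\ Paris I {\bf 324}, 1043 (1997).

\bibitem{HE} S.~W.~Hawking and G.~F.~R.~Ellis, {\em The Large Scale Structure of Space-Time}, Cambridge University Press (1973).

\bibitem{BCGS} R.~Bartolo, E.~Caponio, A.~V.~Germinario and M.~S\'anchez, ``Convex domains of Finsler and Riemannian manifolds,'' Calc.\ Var.\ {\bf 40}, 335 (2011).

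\bibitem{Calabi} E.~Calabi, ``An extension of E.~Hopf's maximum principle with an application to Riemannian geometry,'' Duke Math.\ J.\ {\bf 25}, 45 (1958).

\bibitem{GKL} G.~W.~Gibbons, R.~Kallosh and A.~D.~Linde, ``Brane world sum rules,'' JHEP {\bf 0101}, 022 (2001) [hep-th/0011225].

\end{thebibliography}

\end{document}
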